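\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\dbar}{{\mathchar'26\mkern-11mu{\rm d}}}
\newcommand{\I}{{\cal I}}
\newcommand{\Sep}{S_{\rm ep}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lsum}{\sum_{\rm links}}
\begin{document}
\title{Thermodynamics of the glassy state from cooperative dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamics of an aging glass is derived from a dynamics in which many spins cross a barrier together. The spins may have any finite-range interaction. We prove that large rearrangements act as a second heat bath, whose temperature is set by the slope of the barrier.

This is the temperature found in the fluctuation-dissipation relation. It lies between that of the real bath and the thermodynamic effective temperature, and a sharp inequality keeps it away from the latter. Two-temperature thermodynamics is recovered when the barriers become purely entropic. We also prove that cooling leads to a sharp glass transition, and calculate its Prigogine-Defay ratio.
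\end{abstract}

\section{Introduction}

A glass is in contact with a single heat bath, yet its slow degrees of freedom behave as if they were hotter. Tool described this by a fictive temperature~\cite{Tool}. Nieuwenhuizen~\cite{N98,Nlong} turned the idea into a thermodynamics, based on the change in heat
\begin{equation}\label{two}
\dbar Q=T\dd\Sep+T_e\dd\I .
\end{equation}
Here $\Sep$ is the entropy of the fast processes, $\I$ the configurational entropy and $T_e$ the effective temperature. He deduced modified Maxwell and Ehrenfest relations, and argued that the Prigogine-Defay ratio may be below unity. He also proposed that, to leading order, the same $T_e$ connects slow fluctuations with slow responses.

Analytical support has come from special cases: mean field spin glasses~\cite{CK,CKP}, and uncoupled oscillators with parallel Monte Carlo dynamics~\cite{BPR,Nlong}. For the latter, Crisanti and Ritort traced the effective temperature to equilibration on shells of constant energy~\cite{CR,GOM}. The large-size limit of this dynamics has been proved for independent variables~\cite{JLM} and for perturbed Gaussian fields~\cite{KOS}. Leuzzi and Nieuwenhuizen added fast variables, but integrated them out before the acceptance of a move is decided. In their model the various effective temperatures agree for some parameters and not for others~\cite{LN,Leuzzi}. In trap models the fluctuation-dissipation ratio depends on the choice of rates~\cite{Rtrap}. These works leave open what relation holds between the temperatures in an interacting system whose fast variables take part in the crossing of barriers.

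We answer this question for large cooperative rearrangements. No form is assumed for the aging state, and the Hamiltonian need not be solvable. We find that {\it the temperature of the slow noise differs from $T_e$ as long as the energy relaxes}. Eq.~(\ref{self}) below determines it, eq.~(\ref{first}) is the law of heat that it obeys, and eq.~(\ref{sharp}) bounds the difference from below. The picture with one effective temperature follows as a limit, for every finite-range Hamiltonian.

\section{Thermodynamic picture for a system with cooperative rearrangements}

The slow variables are $N$ Ising spins in a box of the $d$-dimensional lattice. Their energy $E(\sigma)$ is a sum of bounded terms of finite range. It may contain fields, multi-spin couplings and quenched disorder; for a liquid it stands for the configurational enthalpy. Flipping spin $i$ changes $E$ by $\epsilon_i(\sigma)$, with $|\epsilon_i|\le J$. Sites within the interaction range are called neighbors, and each site has at most $z$ of them, itself included. The Gibbs-Shannon entropy of the spins is $\I$. The fast variables are in equilibrium at $T=1/\beta$, with an entropy $\Sep$ that does not depend on $\sigma$.

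A rearrangement flips $k$ spins, no two of which are neighbors. As in the parallel Monte Carlo models, they may lie anywhere in the sample. Each such ordered $k$-tuple flips at the rate
\begin{equation}\label{rate}
\frac{N^{1-k}}{k}\,A\,e^{-\beta kB(\Delta E/k)},\qquad
\Delta E=\epsilon_{i_1}+\dots+\epsilon_{i_k}.
\end{equation}
The prefactor $A$ is any even function of $\Delta E$ with $1/k\le A\le1$. The barrier per spin $B$ is any continuously differentiable function with
\begin{equation}\label{B}
B(u)-B(-u)=u,\qquad B\ge0,\qquad B'\ge0,\qquad 0\le B''\le\frac1{2\lambda}
\end{equation}
for some $\lambda>0$. The first condition is detailed balance at temperature $T$. It implies $B'(0)=1/2$ and $B'\le1$.

The main example is the barrier of Marcus~\cite{Marcus},
\begin{equation}\label{marcus}
B(u)=\frac{(u+\lambda)^2}{4\lambda}\qquad(|u|\le\lambda),
\end{equation}
with $B=\max(u,0)$ elsewhere. We show in section~\ref{solv} that it results from the Metropolis rule when the spins are coupled to fast vibrations, $\lambda$ being their reorganization energy. The bare Metropolis rule corresponds to $\lambda\to0$.

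We measure the progress of the system by $\xi$, the number of flips per spin. It plays the role of Narayanaswamy's material time~\cite{Nara}, and its unit is called a sweep. The letter $c$ denotes positive constants that do not depend on $N$, $k$ or $\xi$.

\subsection{Reduction to a second heat bath}

Let $P(\sigma,\xi)$ evolve by single spin flips, with rates
\begin{equation}\label{red}
r_i(\sigma)=\frac{e^{-\theta\epsilon_i(\sigma)}}{a},\qquad
a=\frac1N\sum_i\av{e^{-\theta\epsilon_i}},\qquad
u=\frac1N\sum_i\av{r_i\epsilon_i}.
\end{equation}
The brackets are averages over $P$, so $u$ is the mean change in energy per flip. The rates obey detailed balance at the inverse temperature $\beta_*=1/T_*=2\theta$. We call $T_*$ the {\it noise temperature}, and fix it at each $\xi$ by
\begin{equation}\label{self}
X\equiv\frac{T}{T_*}=2B'(u).
\end{equation}
This defines the {\it reduced dynamics}. A bath whose temperature adjusts to the system is a familiar device in the theory of heat conduction~\cite{BRV}. Here it will be derived.

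Eq.~(\ref{self}) has exactly one solution. At fixed $P$, the derivative of $u(\theta)$ is minus a variance. Hence $\theta-\beta B'(u(\theta))$ has slope at least one, and its zero lies in $[0,\beta]$. For a second distribution, marked by a tilde, the same observation gives
\begin{equation}\label{lip}
|\tilde\theta-\theta|\le\frac{\beta}{2\lambda}\,|\tilde u(\theta)-u(\theta)| .
\end{equation}
The master equation is therefore Lipschitz in $P$ and has a unique solution. All rates lie between $e^{-2\beta J}$ and $e^{2\beta J}$.

We require the initial state to be self-averaging: any function that changes by at most one under a flip has variance at most $cN$. This holds for independent spins, and for any single configuration.

Our basic result is the following. {\it Let $k\ge2$ and $N\ge ze^{2\beta J}k^2$. Let $\sigma(\xi)$ be the configuration after $\lfloor N\xi/k\rfloor$ rearrangements, and $\sigma'(\xi)$ the reduced process with the same initial state. They can be realized together in such a way that}
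\begin{equation}\label{main}
\frac1N\sum_i{\rm Prob}\,[\sigma_i(\xi)\ne\sigma'_i(\xi)]\le c\,e^{c\xi}\sqrt{\frac{\ln k}{k}} .
\end{equation}
The proof has three steps.

First we analyze one rearrangement from a given $\sigma$. Let $\theta_\sigma$, $a_\sigma$, $u_\sigma$ solve (\ref{red}) and (\ref{self}) for the distribution concentrated on $\sigma$. Then $q_i=e^{-\theta_\sigma\epsilon_i}/Na_\sigma$ is a probability distribution on the sites. With $\bar\epsilon=\Delta E/k$ one has the identity
\begin{equation}\label{tilt}
N^{-k}e^{-\beta kB(\bar\epsilon)}=q_{i_1}\cdots q_{i_k}\;e^{-k\Phi_\sigma}\,e^{-Y},
\end{equation}
where
\begin{align}
\Phi_\sigma&=\beta B(u_\sigma)-\theta_\sigma u_\sigma-\ln a_\sigma,\label{Phi}\\
Y&=\beta k\,[B(\bar\epsilon)-B(u_\sigma)-B'(u_\sigma)(\bar\epsilon-u_\sigma)] .
\end{align}
By (\ref{B}), $0\le Y\le\beta k(\bar\epsilon-u_\sigma)^2/4\lambda$.

Draw $k$ sites independently from $q$. Then $\bar\epsilon$ has mean $u_\sigma$ and variance at most $J^2/k$, so the mean of $Y$ is at most $\beta J^2/4\lambda$. Two of the sites are neighbors with probability at most $k^2ze^{2\beta J}/2N\le1/2$. Let $Z$ be the mean of $Ae^{-Y}$, with such forbidden tuples counted as zero. Jensen's inequality, applied on the allowed tuples, gives
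\begin{equation}\label{Gamma}
\Gamma_\sigma=Ze^{-k\Phi_\sigma},\qquad \frac{1}{2k}\,e^{-\beta J^2/2\lambda}\le Z\le1 ,
\end{equation}
where $\Gamma_\sigma$ is the number of flips per spin and per unit of real time.

By (\ref{tilt}), the tuple that actually flips has probability at most $q_{i_1}\cdots q_{i_k}/Z$. Its relative entropy with respect to independent draws is thus at most $\ln(1/Z)$. Let $p^{(n)}$ be the distribution of its $n$-th site, given the earlier ones. The chain rule for relative entropy, Pinsker's inequality and the concavity of the square root yield
\begin{equation}\label{eta}
\frac1k\sum_{n=1}^k{\bf E}\sum_i|p^{(n)}_i-q_i|\le\sqrt{\frac{2\ln(1/Z)}{k}}\le\eta\equiv c\sqrt{\frac{\ln k}{k}},
\end{equation}
uniformly in $\sigma$. Here ${\bf E}$ denotes expectation.

Second, we show that the reduced process remains self-averaging. Take two copies with the same functions $\theta(\xi)$ and $a(\xi)$. At each site let them flip together at the smaller of their two rates, the excess rate acting on one copy alone. The number $D$ of sites where they differ then grows at a rate of at most $ze^{2\beta J}D$. One initial difference therefore produces on average at most $e^{c\xi}$ later ones.

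Let $f$ change by at most one under a flip. It follows that the expectation of $f(\sigma'(\xi))$, given the configuration at an earlier moment, changes by at most $e^{c\xi}$ under a flip. Along the process this expectation is a martingale, which jumps at a total rate of at most $cN$. Adding its initial variance, we obtain ${\rm Var}\,f(\sigma'(\xi))\le ce^{c\xi}N$. We apply this to
\[
f_0=\sum_ie^{-\theta\epsilon_i},\qquad f_1=\sum_i\epsilon_ie^{-\theta\epsilon_i}.
\]
The quantity $F=|f_0-\av{f_0}|+|f_1-\av{f_1}|$, evaluated at $\sigma'(\xi)$, then has a mean of at most $ce^{c\xi}\sqrt N$.

Third, we couple the two dynamics flip by flip, in the manner of Marton~\cite{Marton}. We carry out the flips of each rearrangement one after the other, at the rings of an independent Poisson clock of rate $N$ in $\xi$. In this unrolled process spin $i$ flips at the rate $Np^{(n)}_i$. We couple it to $\sigma'$ as above, and again call the distance $D$.

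The configuration $\sigma$ at the start of the current rearrangement differs from $\sigma'$ on at most $D+k$ sites. So $f_0(\sigma)$ and $f_1(\sigma)$ are within $c(D+k+F)$ of $\av{f_0}$ and $\av{f_1}$. By (\ref{lip}),
\begin{equation}\label{close}
|\theta_\sigma-\theta|+|a_\sigma-a|+|u_\sigma-u|\le c\,(D+k+F)/N .
\end{equation}
Moreover $\epsilon_i(\sigma)=\epsilon_i(\sigma')$ on all but $z(D+k)$ sites. Hence $\sum_i|Nq_i-r_i(\sigma')|\le c(D+k+F)$, and
\begin{equation}
\frac{\dd\,{\bf E}D}{\dd\xi}\le N\,{\bf E}\sum_i|p^{(n)}_i-q_i|+c\,({\bf E}D+k+{\bf E}F).
\end{equation}
By (\ref{eta}), each rearrangement that has been started contributes on average at most $k\eta$ to the integral of the first term. That integral is thus at most $(N\xi+k)\eta$. Gronwall's inequality gives ${\bf E}D\le ce^{c\xi}(N\eta+k+\sqrt N)$. Removing the Poisson clock changes on average at most $k+\sqrt{N\xi}$ spins. Since $N\ge k^2$, this proves (\ref{main}).

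If $T$ or a field is changed at finitely many values of $\xi$, one repeats the argument on each interval, starting from the distance already reached. The result also applies at arbitrarily large ages, because the configuration reached at any age may serve as the initial state.

The energy per spin and the site-averaged correlations at one or two times agree in the two dynamics up to the error (\ref{main}). The entropies per spin agree as well. Indeed, they differ by at most the entropy per spin of the pattern of disagreements, and this is bounded by the binary entropy of the left hand side of (\ref{main}). From here on we work with the reduced dynamics, unless real time is mentioned.

\subsection{First and second law}

Let a link be a pair of configurations that differ at one site $i$. Its two fluxes are $j_\pm=Pr_i/N$, taken in the configuration with $\sigma_i=\pm1$, and $\epsilon$ is the cost of the flip from $+$ to $-$. Then $\lsum(j_++j_-)=1$ and $u=\lsum(j_+-j_-)\epsilon$. We define
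\begin{equation}
v^2=\lsum(j_++j_-)\,\epsilon^2\le J^2,\qquad
\omega=\lsum(j_+-j_-)\ln\frac{j_+}{j_-}\ge0 .
\end{equation}
The entropy changes at the rate $N\lsum(j_+-j_-)\ln(P_+/P_-)$. Detailed balance at $T_*$ says that $\ln(P_+/P_-)=\ln(j_+/j_-)+\beta_*\epsilon$. Therefore
\begin{equation}\label{dI}
\frac1N\frac{\dd\I}{\dd\xi}=\beta_*u+\omega .
\end{equation}
The heat taken up by the sample is $T\dd\Sep+Nu\,\dd\xi$, which can be written as
\begin{equation}\label{first}
\dbar Q=T\dd\Sep+T_*\,(\dd\I-N\omega\,\dd\xi).
\end{equation}
In terms of the noise temperature, eq.~(\ref{two}) thus acquires an extra term. It is the entropy produced among the slow variables themselves.

By (\ref{B}) and (\ref{self}), $u(X-1)\ge0$ and
\begin{equation}\label{Xu}
\lambda\,|1-X|\le|u| .
\end{equation}
The total production of entropy therefore splits into two non-negative parts,
\begin{equation}\label{second}
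\frac1N\frac{\dd\I}{\dd\xi}-\beta u=\omega+(\beta_*-\beta)u\ge\omega+\beta\lambda(1-X)^2 .
\end{equation}
The second part is due to the flow of heat from $T_*$ to $T$.

\subsection{Ordering of the three temperatures}

Whenever $u\neq0$, eq.~(\ref{two}) defines $\beta_e=1/T_e$, and (\ref{dI}) gives
\begin{equation}\label{betae}
\beta_e=\beta_*+\frac{\omega}{u}.
\end{equation}
We claim that {\it $\beta_e<\beta_*\le\beta$ when the energy decreases, that the order is reversed when it increases, and that in both cases}
\begin{equation}\label{sharp}
\lambda\left|1-\frac{T}{T_*}\right|\le v\,\tanh\left(\frac v2\left|\frac1{T_*}-\frac1{T_e}\right|\right).
\end{equation}

The proof uses a convexity argument known from thermodynamic uncertainty relations~\cite{VVH}. Give each link the weight $j_++j_-$, and let $\rho^2$ be the mean square of $y=(j_+-j_-)/(j_++j_-)$. The Cauchy-Schwarz inequality gives $|u|\le v\rho$. Further, $\omega$ is the mean of $2y\,{\rm artanh}\,y$, a power series in $y^2$ with positive coefficients. So by Jensen's inequality
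\begin{equation}\label{rho}
\omega\ge2\rho\,{\rm artanh}\,\rho\ge\frac{2|u|}{v}\,{\rm artanh}\frac{|u|}{v}>0 .
\end{equation}
The ordering follows from (\ref{betae}) and the sign of $X-1$. Inserting $\omega=|u||\beta_*-\beta_e|$ into (\ref{rho}) and using (\ref{Xu}) proves (\ref{sharp}).

Since $\tanh y\le y$ for $y\geq 0$, and $\beta_*$ lies between $\beta$ and $\beta_e$, a simpler form is
\begin{equation}\label{lever}
0\le\frac{1-T/T_*}{1-T/T_e}\le\frac{v^2}{v^2+2\lambda T}.
\end{equation}
A description with one effective temperature requires this ratio to tend to unity. It is instead at most $J^2/(J^2+2\lambda T)$, at every age and for every history. The discrepancy does not become subleading at long times.

Neither bound can be improved. Section~\ref{solv} gives a model where (\ref{sharp}) is an equality throughout the aging. For (\ref{lever}), take any Hamiltonian with the barrier (\ref{marcus}), just after a small jump from equilibrium at $T_0$. In a Gibbs state $\dd\I=\beta_0\dd\av{E}$, so $T_e=T_0$. Changing the summation variable from $\sigma$ to the flipped configuration shows that $a(\theta)=a(\beta_0-\theta)$. To first order in the jump this gives $u=-v^2(\beta_*-\beta_0)/2$, while (\ref{self}) reads $u=\lambda T(\beta_*-\beta)$. Hence
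\begin{equation}
\frac1{T_*}=\frac{2\lambda T}{v^2+2\lambda T}\,\frac1T+\frac{v^2}{v^2+2\lambda T}\,\frac1{T_e},
\end{equation}
which saturates (\ref{lever}).

\subsection{Limit of entropic barriers}\label{entropic}

The quantity $B(0)$ is the barrier per spin between configurations of equal energy. Expanding $B(-\lambda)\ge0$ around zero shows that $B(0)\ge\lambda/4$, with equality for (\ref{marcus}). When $B(0)\ll T$, the dynamics is slow because suitable moves are rare. We now show that the state is then a Gibbs state at $T_*$, as far as thermodynamics is concerned.

Let $\pi_*$ be that Gibbs state, and ${\cal D}=N^{-1}\av{\ln(P/\pi_*)}$. Let a bar denote the average over $\Xi$ sweeps at fixed $T$. {\it For any initial state,}
\begin{equation}\label{gibbs}
\bar\omega\le\omega_0\equiv2\beta B(0)+\frac{\ln2}{\Xi},\qquad
\bar{\cal D}\le\frac{c}{[\ln(1/\omega_0)]^{1/d}}\quad\text{if }\omega_0\le\frac12 ,
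\end{equation}
{\it with a constant that does not depend on $B$.}

Convexity gives $-uB'(u)\le B(0)-B(u)\le B(0)$, so $-\beta_*u\le2\beta B(0)$. Integration of (\ref{dI}), with $0\le\I\le N\ln2$, yields the first bound.

For the second we follow the free energy method of Holley~\cite{Holley}. Cut the lattice into cubes of side at most $\ell$, separated by corridors as wide as the interaction range. By the chain rule, $N{\cal D}$ is the relative entropy of the corridor spins plus that of the cubes, given the corridors.

There are at most $cN/\ell$ corridor spins. Under $\pi_*$ each of their values has a conditional probability of at least $1/(1+e^{2\beta J})$. The first part is thus at most $cN/\ell$.

Given the corridors, $\pi_*$ is a product over the cubes, and each factor is within $e^{\pm c\ell^d}$ of the uniform distribution. The logarithmic Sobolev inequality for uniform spins survives such a change of weights at the cost of a factor $e^{c\ell^d}$, and it passes to products with the same constant~\cite{Gross,HS}. The second part is therefore at most $Ne^{c\ell^d}\lsum(\sqrt{j_+}-\sqrt{j_-})^2$. The last sum is at most $\omega/4$, so
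\begin{equation}\label{lsi}
{\cal D}\le e^{c\ell^d}\,\omega+\frac c\ell .
\end{equation}
Averaging, and choosing $\ell$ such that $e^{c\ell^d}\approx\omega_0^{-1/2}$, proves (\ref{gibbs}).

To see its meaning, let ${\cal Z}(b)=\sum_\sigma e^{-bE}$, and let $\I_{\rm eq}(E)=\min_b[bE+\ln{\cal Z}(b)]$ be the equilibrium entropy. Then
\begin{equation}
N{\cal D}=\bigl[\I_{\rm eq}(\av E)-\I\bigr]+\bigl[\beta_*\av E+\ln{\cal Z}(\beta_*)-\I_{\rm eq}(\av E)\bigr],
\end{equation}
and both brackets are non-negative. As $\omega_0\to0$, the first forces the system to move along the curve $\I_{\rm eq}(E)$, and the second forces $1/T_*$ to be the slope of that curve. This is eq.~(\ref{two}) with $T_e=T_*$.

Phase transitions have not been excluded. At a first order transition $\I_{\rm eq}(E)$ has a straight piece, along which $E-T_e\I$ is constant. In this limit the two phases thus have the same generalized free enthalpy, as was expected in~\cite{N98}.

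We shall also need the approach to true equilibrium at fixed $\lambda$. The left hand side of (\ref{second}) is the rate of decrease of the relative entropy per spin with respect to $\pi_T$, the Gibbs state at $T$. This quantity is bounded, so within $\Xi$ sweeps there is a moment at which $\omega+(1-X)^2\le c/\Xi$. By (\ref{lsi}) and $|\ln(\pi_*/\pi_T)|\le NJ|\beta_*-\beta|$, it is small at that moment, and it stays small afterwards. It therefore tends to zero as $\Xi\to\infty$, uniformly in $N$ and in the initial state.

\subsection{Glass transition and Prigogine-Defay ratio}

We now cool the original system in real time. In equilibrium $\theta=\beta/2$ and $u=0$, so the exponent (\ref{Phi}) equals
\begin{equation}\label{Phieq}
\Phi_{\rm eq}=\beta B(0)-\ln a_{\rm eq},\qquad a_{\rm eq}=\frac1N\sum_i\av{e^{-\beta\epsilon_i/2}}_{\rm eq}.
\end{equation}
Two properties of $\Phi_\sigma$ will be used. By (\ref{lip}), it changes by at most $c/N$ under a flip. Further, the expression (\ref{Phi}) is stationary in $u$ and $\theta$, so that at fixed $\sigma$
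\begin{equation}\label{iso}
\frac{\partial\Phi_\sigma}{\partial\beta}=B(u_\sigma)\ge0 .
\end{equation}

We assume that the liquid has no equilibrium transition in the range considered. Precisely, densities of local observables deviate by $\delta$ from smooth limiting values with probability at most $e^{-c_\delta N}$, uniformly in $T$. We also assume $\partial\Phi_{\rm eq}/\partial\beta>0$. Fix $\gamma$ and define $T_g$ by
\begin{equation}\label{Tg}
\Phi_{\rm eq}(T_g,p)=\gamma .
\end{equation}
Starting from equilibrium above $T_g$, we lower the temperature in steps $\delta T$ to a positive final value. The steps last independent exponential times of mean $e^{k\gamma}$. {\it For $k\to\infty$ and then $\delta T\to0$, the local densities and $\I/N$ take their equilibrium values above $T_g$. Below $T_g$ they keep the values they had at $T_g$.}

Call a state thermal at $T$ if, apart from a part of weight $o(1)$, it is bounded by $e^{o(N)}\pi_T$. By Markov's inequality, a relative entropy $o(N)$ suffices for this. Let $\Xi$ grow slowly enough with $k$. By (\ref{main}) and the end of section~\ref{entropic}, any state is then thermal after $\Xi$ sweeps at fixed $T$. The statements below hold with probability tending to one.

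Fix a small $\delta$, and suppose that the state is thermal at the end of a step. During the next step, at temperature $T$, it is bounded by $e^{cN\delta T}\pi_T$, since $\pi_T$ is stationary. The total jump rate is at most $N$, and $e^{k\gamma}=e^{o(N)}$. If $\delta T$ is small enough, the expected number of visits to configurations with $|\Phi_\sigma-\Phi_{\rm eq}|>\delta$ therefore vanishes. If $\Phi_{\rm eq}<\gamma-2\delta$, eq.~(\ref{Gamma}) shows that $\Xi$ sweeps are completed before the step ends. The remaining duration is independent of the past, so the state is again thermal at the end. By induction the liquid stays in equilibrium.

The steps with $|\Phi_{\rm eq}-\gamma|\le2\delta$, together with the one that follows, cover a temperature interval $w$ that vanishes with $\delta$ and $\delta T$. During these steps the state is bounded by $e^{cNw}\pi_{T_g}$. Its local densities and entropy are thus close to those at $T_g$, and $u_\sigma$ is close to zero.

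In the last of these steps $\Phi_{\rm eq}>\gamma+2\delta$. After $\Xi$ sweeps one would have $\Phi_\sigma>\gamma+\delta$, and hence $\Phi_\sigma>\gamma+\delta/2$ during a finite fraction of the last sweep. This takes much longer than $e^{k\gamma}$, so the step ends earlier. For any $\delta'>0$, the mean time that these sweeps spend at $\Phi_\sigma<\gamma-\delta'$ is at most $ck\Xi e^{k(\gamma-\delta')}$. The step therefore ends with $\Phi_\sigma\ge\gamma-\delta'$.

By (\ref{iso}) and $B(0)>0$, the next drop in temperature raises $\Phi_\sigma$ by a fixed amount. Taking $\delta'$ smaller than this amount, we find $\Phi_\sigma$ above $\gamma$ by a fixed margin. Later drops do not lower it. By (\ref{Gamma}) only $o(N)$ spins flip in the time that remains, which completes the proof.

The jumps at $T_g$ are thus the configurational parts of the specific heat and the expansivity. In the liquid $\dd\I=\Delta C_p\,\dd T/T-V\Delta\alpha\,\dd p$. Following~\cite{N98}, we take the compressibility from the cooling curves themselves, so that the first Ehrenfest relation is an identity. The Prigogine-Defay ratio is then
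\begin{equation}
\Pi=\frac{\Delta C_p}{TV\Delta\alpha}\,\frac{\dd T_g}{\dd p}
=\frac{\dd T_g/\dd p}{(\partial T/\partial p)_{\I}} .
\end{equation}
It equals one when the glass line has constant $\I$, in line with Goldstein's analysis~\cite{Goldstein}.

Here the glass line is known from (\ref{Tg}). By (\ref{iso}), the ratio of the activation energy at fixed structure to that of the liquid is
\begin{equation}
x=\frac{B(0)}{\partial\Phi_{\rm eq}/\partial\beta}.
\end{equation}
This is the non-linearity parameter of Tool and Narayanaswamy~\cite{Nara}. Suppose that $B(0)$ does not depend on pressure and that $x\ne1$. Differentiation of (\ref{Tg}) gives $\dd T_g/\dd p=(1-x)(\partial T/\partial p)_{a_{\rm eq}}$, so
\begin{equation}\label{Pi}
\Pi=(1-x)\,\frac{(\partial T/\partial p)_{a_{\rm eq}}}{(\partial T/\partial p)_{\I}} .
\end{equation}
The last factor is a static quantity.

An instructive case is $E=b(p)E_0(\sigma)$, up to a term independent of $\sigma$. The slow fluctuations of volume and enthalpy are then proportional, so the ratio defined from linear response~\cite{Ell} is exactly one. Both $a_{\rm eq}$ and $\I$ depend only on $\beta b$. If we also let $B(0)$ vary with pressure, (\ref{Tg}) gives $\dd\ln T_g=x\,\dd\ln B(0)+(1-x)\,\dd\ln b$, or
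\begin{equation}
\Pi=1-x+x\,\frac{\dd\ln B(0)}{\dd\ln b}.
\end{equation}
The cooling curves yield $\Pi<1$ precisely when the barrier responds less to pressure than the landscape does.

\subsection{Fluctuation-dissipation relation and fluctuation formula}

It remains to show that $T_*$ is the temperature measured by fluctuations. Let $C(\xi,\xi')=N^{-1}\sum_i\av{\sigma_i(\xi)\sigma_i(\xi')}$, and let $G(\xi,\xi')$ be the site-averaged response of a spin to a pulse of its own field at $\xi'<\xi$.

In the original dynamics we define $G$ by applying a field $h$ to a random fraction $\phi$ of the spins. We compare at equal $\xi$, and let $k\to\infty$, $\phi\to0$ and $h\to0$, in this order. By (\ref{main}) the first limit leads to the reduced dynamics. Couple that dynamics with and without the probes, and let $D_i$ be the probability of a difference at site $i$, averaged over their positions. Then
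\[
\frac{\dd D_i}{\dd\xi}\le c\,\Bigl(\max_lD_l+\phi+{\bf E}|\delta\theta|+{\bf E}|\delta a|\Bigr).
\]
By (\ref{lip}) the last two terms are at most $c(\max_lD_l+\phi)$, so all terms are $O(\phi)$. The same holds, up to $O(1/N)$, if one given probe is kept in both copies. We may thus calculate the response of a single spin at given $\theta(\xi)$ and $a(\xi)$.

The field multiplies $r_i$ by $1-\beta_*h\sigma_i$. For a link at site $i$, let $g_\pm$ be the expectation of $\sigma_i(\xi)$, given that the system is at its end $\pm$ at $\xi'$. The master equation gives
\begin{equation}\label{GC}
G=\beta_*\lsum(j_++j_-)(g_+-g_-),\qquad
\frac{\partial C}{\partial\xi'}=2\lsum(j_-g_+-j_+g_-),
\end{equation}
with $\beta_*$ and the fluxes taken at $\xi'$. Hence
\begin{equation}\label{fdr}
G-\frac1{T_*}\frac{\partial C}{\partial\xi'}=\beta_*\lsum(j_+-j_-)(g_++g_-).
\end{equation}
For $\xi\to\xi'$ one has $g_\pm=\pm1$, and the right hand side vanishes. So {\it the slow branch of the fluctuation-dissipation plot starts with slope $1/T_*$, in every state}. By (\ref{self}), the fluctuation-dissipation ratio is twice the slope of the barrier, known in chemistry as the Br\o nsted coefficient~\cite{Marcus}.

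This can be checked without any limit. For constant $A$, differentiation of (\ref{rate}) shows that the equal-time ratio in real time is the mean of $2B'(\Delta E/k)$ over the moves that occur.

At different times we use $|g_\pm|\le1$ and $\lsum|j_+-j_-|\le\rho\le\sqrt{\omega/2}$, which follows from (\ref{rho}). This yields
\begin{equation}
\left|G-\frac1{T_*}\frac{\partial C}{\partial\xi'}\right|\le\frac{\sqrt{2\omega(\xi')}}{T_*}.
\end{equation}
It is a bound of the type found by Cugliandolo, Dean and Kurchan~\cite{CDK}, but it refers to $T_*$ and involves only the internal part of the entropy production.

For a field applied from $\xi'$ to $\xi$, integration gives
\begin{equation}\label{fluct}
\left|\chi(\xi,\xi')-\int_{\xi'}^{\xi}\frac{\dd s}{T_*(s)}\frac{\partial C(\xi,s)}{\partial s}\right|
\le2\beta\int_{\xi'}^{\xi}\dd s\,\sqrt{2\omega(s)} .
\end{equation}
By (\ref{gibbs}), the right hand side vanishes for entropic barriers, on all but a vanishing fraction of the intervals of a given length. When $T_*$ is constant over the interval, $\chi$ is then the slow fluctuation $1-C$ divided by $T_e$. This is the slow term of the fluctuation formula conjectured in~\cite{N98}, for local observables. We make no claim about the variance of the total magnetization, which (\ref{main}) does not control.

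\subsection{Time scale and activation energy}

Let $\Phi(\xi)$ be the expression (\ref{Phi}) along the reduced dynamics. The real time $t$ needed to reach $\xi>0$ satisfies
\begin{equation}\label{time}
\frac1k\ln t-\max_{\xi'\le\xi}\Phi(\xi')\to0
\end{equation}
in probability. Indeed, by (\ref{close}) $\Phi_\sigma$ is close to $\Phi$ at each $\xi'$. The convergence is uniform, since both vary at a bounded rate in $\xi'$. The time $t$ is a sum of exponential waiting times with means $k/N\Gamma_\sigma$. Eq.~(\ref{Gamma}) and Markov's inequality bound it from above. The law of large numbers on a short interval at the maximum bounds it from below.

The first two terms of (\ref{Phi}) add up to $\min_u[\beta B(u)-\theta u]$, which lies between $0$ and $\beta B(0)$. For entropic barriers only $-\ln a$ remains. In a Gibbs state at $T_e$ this is the equilibrium exponent at that temperature. As long as it increases, (\ref{time}) is the rule $t=\tau_{\rm eq}(T_e)$ of~\cite{N98}.

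In general the time scale also depends on $T$. By (\ref{iso}), a small jump in temperature reveals the activation energy $E_{\rm iso}=kB(u)$. For the barrier (\ref{marcus}) with $|u|\le\lambda$, eq.~(\ref{self}) then gives
\begin{equation}\label{test}
X=1+\frac u\lambda=\sqrt{\frac{E_{\rm iso}}{E_{\rm iso}^{\rm eq}}}\;,
\end{equation}
where $E_{\rm iso}^{\rm eq}=k\lambda/4$ is the same quantity measured in equilibrium. The last form has no adjustable parameter. It predicts the fluctuation-dissipation ratio from relaxation rates alone.

\section{Solvable models}\label{solv}

We first derive the barrier (\ref{marcus}). Couple each spin to a fast oscillator, adding $\frac12\sum_i(y_i-\kappa\sigma_i)^2$ to the energy. Flips of $k$ spins are proposed at fixed $y$ and accepted by the Metropolis rule. The oscillators equilibrate between proposals. With $\lambda=2\kappa^2$, the total change in energy $W$ is Gaussian, with mean $\Delta E+k\lambda$ and variance $2k\lambda T$. The probability of acceptance is
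\begin{equation}
\int\frac{\dd W}{\sqrt{4\pi k\lambda T}}\,e^{-\beta\Psi(W)},\qquad
\Psi=\frac{(W-\Delta E-k\lambda)^2}{4k\lambda}+\max(W,0).
\end{equation}
The minimum of $\Psi$ is $kB(\Delta E/k)$, with $B$ given by (\ref{marcus}). At a distance $s$ from the minimum, $\Psi$ has risen by at least $s^2/4k\lambda$ and at most $s+s^2/4k\lambda$. Thus $c/\sqrt k\le A\le1$, and $A$ is even by detailed balance. For large $k$ the model is of the form (\ref{rate}), whatever $E(\sigma)$ may be.

A field $h$ on $y_i$ shifts it by $h$ and acts on $\sigma_i$ as a field $\kappa h$. The susceptibility of $y_i$ is therefore $\av{\delta y^2}_{\rm fast}/T+\kappa^2\chi$. This supplies the fast term of the fluctuation formula.

For $E=-H\sum_i\sigma_i$ with $H>0$, the reduced dynamics closes. After a quench from equilibrium the spins remain independent, so the state is exactly a Gibbs state, with magnetization $m=\tanh\beta_eH$. The fluxes $j_\pm$ are proportional to $(1\pm m)e^{\mp\beta_*H}$, and $v=2H$. Eqs.~(\ref{red}) and (\ref{self}) become
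\begin{equation}\label{tls}
H\frac{\dd m}{\dd\xi}=2H\tanh\left(\frac H{T_*}-\frac H{T_e}\right)=\lambda\left(1-\frac T{T_*}\right).
\end{equation}
This is (\ref{sharp}) with equality. So even when one effective temperature describes the state exactly, it does not describe the response. For $T\to0$ at fixed $T_e$ there are two regimes. If $\lambda<2H$, then $T_*$ tends to a finite value. If $\lambda>2H$, then $X$ tends to $1-2H/\lambda$, and $T_*$ vanishes with $T$.

The two-time functions follow from (\ref{GC}) with $g_\pm=m(\xi)+(\pm1-m(\xi'))R$, where $R$ is the decay factor between $\xi'$ and $\xi$. One finds $G=2\beta_*R$. For the connected correlation $C_c=C-m(\xi)m(\xi')$ the result is
\begin{equation}
\frac{\partial C_c/\partial\xi'}{G}=T_*\left(1-\frac m2\,\frac{\dd m}{\dd\xi}\right)\bigg|_{\xi'} .
\end{equation}
It depends only on the earlier time, as in the models of~\cite{Nlong}. After a downward quench it lies below $T_*$, so subtracting the mean values does not restore $T_e$.

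With $H$ in the role of pressure, $\Phi_{\rm eq}=\beta\lambda/4+\ln\cosh\beta H$, and
\begin{equation}
\Pi=1-x=\frac{4H\tanh(H/T_g)}{\lambda+4H\tanh(H/T_g)} .
\end{equation}
Every value between zero and one occurs.

Our proofs use that a rearrangement is large and that its spins are scattered through the sample. Whether (\ref{lever}) and (\ref{test}) also hold for the compact rearrangements of molecular glasses remains open.

\end{document}
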